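\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Ot}{\mathcal O^{\mathsf t}}
\newcommand{\Dt}{\mathcal D^{\mathsf t}}
\newcommand{\Dbt}{\mathcal Db^{\mathsf t}}
\newcommand{\Ct}{\mathcal C^{\infty,\mathsf t}}
\newcommand{\BDC}{\mathsf D^{\mathrm b}}
\newcommand{\rhom}{R\mathcal Hom}
\newcommand{\rihom}{R\mathcal Ihom}
\newcommand{\sa}{\mathrm{sa}}
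\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RHom}{RHom}

\title[Reconstruction of holonomic systems on curves]
{A short proof of the reconstruction theorem for holonomic systems on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Holonomic $\D$-modules, irregular singularities, subanalytic sheaves, tempered solutions}

\begin{document}

\begin{abstract}
D'Agnolo and Kashiwara showed that a holonomic system $\M$ on a complex curve can be recovered from the tempered holomorphic solutions of $\M\boxtimes\D e^t$. We give a short and complete proof. On sectors, a change of variable $t\mapsto t+\varphi(x)$ reduces the statement to the trivial connection. Over a singular point, solutions can be computed with power series vanishing to order $|t|$. On such series $e^t$ is invertible, and it follows that the singular point does not contribute.
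\end{abstract}

\maketitle

\section*{Introduction}

Let $\M$ be a holonomic $\D$-module on a complex curve $X$. When $\M$ is regular, it is determined by its complex of holomorphic solutions~\cite{Kas84}. To treat the irregular case, D'Agnolo and Kashiwara~\cite{DK12} added a variable $t$ in the projective line $\PP$, and considered the complex $\Phi(\M)$ of tempered holomorphic solutions of $\M\boxtimes\D_\PP e^t$. They defined a functor $\Psi$ in the opposite direction, and sketched a proof that the natural morphism
\[
\M\longrightarrow\Psi(\Phi(\M))
\]
is an isomorphism.

Their argument goes through a ramified covering and a real blow-up, and needs the compatibility of $\Phi$ and $\Psi$ with both direct images. It ends with a computation of each functor in the exponential case, modeled on~\cite{KS03,DAg14}. Complete arguments, valid in any dimension, were given in~\cite{DK16}; see also~\cite{KS16,Kas16}. They carry out similar reductions in the category of enhanced ind-sheaves, and use constructibility and duality theorems there.

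We give a proof for curves which uses none of these tools, nor the regular Riemann-Hilbert correspondence. It shares with the earlier proofs the basic properties of tempered functions and the classical Hukuhara-Turrittin theorem. After rewriting the morphism on the subanalytic site (\S\ref{se:corr}), we make two observations.

First, over a sector, the map $(x,t)\mapsto(x,t+\varphi(x))$ is a symmetry of the whole construction, even if $\varphi$ is ramified. It exchanges the trivial connection with the one generated by $e^\varphi$, so only the former has to be computed (\S\ref{se:exp}). Since finitely many sectors cover a punctured disc in the subanalytic topology, this gives the result on the punctured disc, growth conditions included (\S\ref{se:review}).

Second, over the pole of a meromorphic connection, the solution complex does not change if one only allows series $\sum f_n(t)x^n$ with $f_n(t)=0$ for $n<|t|$. Multiplication by $e^t$ is an automorphism of the space of these series. Hence the solution complex is constant in $t$ over the pole, and $\Psi$ kills this part of it (\S\ref{se:pole}). The theorem follows (\S\ref{se:main}).

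Several ingredients come from earlier work. Subanalytic sheaves replace ind-sheaves in~\cite{Kas16}, and the Hukuhara-Turrittin theorem is used on the subanalytic site in~\cite{Mor07}. The passage from $t$ to $\RE t$ is taken from~\cite{DK16}. That $e^\varphi$ corresponds to a translation in $t$ is the outcome of the computations in~\cite{DK12,DK16}; here the translation is used to avoid them. The estimate in Lemma~\ref{lem:key} is the one behind Maillet's theorem~\cite{Mai03}. It replaces an argument by duality in~\cite[\S9]{DK16}.

\section{Notations}\label{se:not}

Our references are \cite{Kas03} for $\D$-modules, and \cite[Ch.~6, 7]{KS01} and \cite{Pre08} for subanalytic sheaves and tempered functions. The bounded derived category of subanalytic sheaves is a full subcategory of that of ind-sheaves, and all our computations take place in it. We write $\rihom$ for the inner hom on a subanalytic site.

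For commuting endomorphisms $Q_1,\dots,Q_k$ of a complex $F$, we write $K(F;Q_1,\dots,Q_k)$ for the Koszul complex. For instance, if $F$ is a sheaf, $K(F;Q)$ is $F\xrightarrow{Q}F$ in degrees $0$ and $1$.

Subanalytic sets and functions in $\R^n$ are understood to be subanalytic also at infinity, that is, in an algebraic compactification. For $W\subset\R^n$ open and subanalytic, set
\[
h_W(y)=2+|y|+\dist(y,\partial W)^{-1},\qquad y\in W,
\]
the last term being zero if $W=\R^n$. Let $\Ct(W)$ be the space of smooth functions on $W$ each of whose derivatives, of order $\ge0$, is bounded by a power of $h_W$. Let $\Dbt(W)$ be the space of restrictions to $W$ of elements of $\mathcal S'(\R^n)$. Both $\Ct$ and $\Dbt$ are sheaves for finite coverings, and have no higher cohomology on any $W$.

We use the following standard facts.
\begin{itemize}
\item[(T1)] A continuous subanalytic function on $W$ is bounded by a power of $h_W$. This is \L ojasiewicz's inequality \cite[Theorem~6.4]{BM88}.
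\item[(T2)] A nonzero differential operator with constant coefficients is surjective on $\mathcal S'(\R^n)$, hence on $\Dbt(W)$ \cite{Hor58}.
\item[(T3)] If $\pi\colon\R^n\to\R^{n-k}$ forgets the coordinates $y_1,\dots,y_k$, then
\[
\pi^{-1}\Dbt\xrightarrow{\ \sim\ }K(\Dbt;\partial_{y_1},\dots,\partial_{y_k}).
\]
This tempered Poincar\'e lemma is the case of a projection in \cite[Theorem~A.3.4]{Pre13}, which rests on \cite[Theorem~4.4]{KS96}.
\item[(T4)] The inclusion $\Ct\subset\Dbt$ induces a quasi-isomorphism of Dolbeault complexes \cite[Theorem~10.5]{KS96}. Either complex represents $\Ot$.
\end{itemize}
In one complex variable, (T2) shows that $\Ot$ is a sheaf without higher cohomology on any $W$. Its sections are the holomorphic functions bounded by a power of $h_W$.

\section{The correspondence}\label{se:corr}

Let $q$ and $p$ be the projections of $X\times\PP$ onto the curve $X$ and onto $\PP$. The meromorphic connection generated by $e^t$ is $\mathcal E=\D_\PP/\D_\PP(\partial_t-1)$. For $\M\in\BDC(\D_X)$ and a complex of ind-sheaves $F$ on $X\times\PP$, the functors of~\cite{DK12} are
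\begin{align*}
\Phi(\M)&=\rhom_{\D_{X\times\PP}}(\M\boxtimes\mathcal E,\Ot_{X\times\PP}),\\
\Psi(F)&=Rq_*\rhom_{p^{-1}\D_\PP}\bigl(p^{-1}\mathcal E,\rhom(F,\Ot_{X\times\PP})\bigr).
\end{align*}
Here $\Phi(\M)$ is a complex of ind-sheaves, while $\Psi(F)$ is a complex of ordinary $\D_X$-modules. With $\overline\T=K(\Ot_{X\times\PP};\partial_t-1)$, they read
\[
\Phi(\M)\simeq\rhom_{q^{-1}\D_X}(q^{-1}\M,\overline\T),\qquad
\Psi(F)\simeq Rq_*\rhom(F,\overline\T).
\]
The natural morphism is the evaluation
\[
\varepsilon_\M\colon\M\to\Psi(\Phi(\M)).
\]
If $\M$ is a module, it sends a section $m\colon\D_X\to\M$ to the morphism $\Phi(m)\colon\Phi(\M)\to\overline\T$.

\medskip
Until the end of \S\ref{se:pole}, $X\subset\C$ is a disc with center $0$ and coordinate $x$. The letter $B$ denotes a smaller concentric open disc, and $B^*=B\setminus\{0\}$.

The site $X_\sa$ consists of the relatively compact subanalytic open subsets of $X$, with finite coverings. Set $Y=X\times\C$, let $Y_\sa$ consist of the members of $(X\times\PP)_\sa$ contained in $Y$, and let $j\colon Y\to X\times\PP$ be the inclusion. For $S\subset X$ open and subanalytic, ``over $S$'' refers to the members of these sites contained in $S$ or in $S\times\C$. Their closures may meet the boundary, so growth conditions are retained.

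\begin{lemma}\label{lem:infty}
One has $\overline\T\simeq Rj_*j^{-1}\overline\T$.
\end{lemma}

\begin{proof}
The morphism $\Dbt\to Rj_*j^{-1}\Dbt\simeq j_*j^{-1}\Dbt$ is onto. With $s=1/t$, the sections of its kernel are finite sums $\sum u_{kl}(x)\partial_s^k\partial_{\bar s}^l\delta(s)$. The operator $\partial_t=-s^2\partial_s$ lowers $k$. It is thus locally nilpotent on the kernel, and $\partial_t-1$ is bijective there.
\end{proof}

We can therefore work on $Y$. It is convenient to allow tempered coefficients as well. Let $\Dt=\bigoplus_{k\ge0}\Ot_X\partial_x^k$, a sheaf of rings on $X_\sa$. The ring $\mathcal R=(q^{-1}\Dt)[\partial_t]$ acts on the Dolbeault complex $\Ot_Y$, and its quotient by the central element $\partial_t-1$ is $q^{-1}\Dt$. Hence
\[
\T=\rihom_{\mathcal R}(\mathcal R/(\partial_t-1),\Ot_Y)
\simeq K(\Ot_Y;\partial_t-1)=j^{-1}\overline\T
\]
is a complex of $q^{-1}\Dt$-modules. For a $\Dt$-module $\N$ and a complex $F$ on $Y_\sa$, set
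\[
\Phi'(\N)=\rihom_{q^{-1}\Dt}(q^{-1}\N,\T),\qquad
\Psi'(F)=Rq_*\rihom(F,\T),
\]
and let $\eta_\N\colon\N\to\Psi'(\Phi'(\N))$ be the evaluation. For $S\in X_\sa$,
\begin{equation}\label{eq:sections}
R\Gamma(S;\Psi'(F))\simeq\RHom(F|_{S\times\C},\T|_{S\times\C}).
\end{equation}
If $\N=\Dt/\Dt P$ with $0\ne P\in\D_X(X)$, the resolution $\Dt\xrightarrow{\cdot P}\Dt$ gives
\begin{equation}\label{eq:cyclic}
\Phi'(\N)\simeq K(\T;P),\qquad R\Gamma(S;\N)\simeq\Dt(S)/\Dt(S)P.
\end{equation}

\begin{lemma}\label{lem:stalk}
Let $\M=\D_X/\D_XP$ and $\N=\Dt/\Dt P$, with $P\neq0$. If $R\Gamma(B;\eta_\N)$ is an isomorphism for all small $B$, then $\varepsilon_\M$ is an isomorphism at $0$.
\end{lemma}

\begin{proof}
By \eqref{eq:cyclic}, $\M_0\simeq\varinjlim_BR\Gamma(B;\N)$ and $j^{-1}\Phi(\M)\simeq\Phi'(\N)$. Lemma~\ref{lem:infty}, adjunction and \eqref{eq:sections} give
\begin{align*}
H^k\Psi(\Phi(\M))_0
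&\simeq\varinjlim_B H^k\RHom(\Phi(\M)|_{B\times\PP},\overline\T|_{B\times\PP})\\
&\simeq\varinjlim_B H^k(B;\Psi'(\Phi'(\N))).
\end{align*}
These identifications send $\Phi(m)$ to $\Phi'(m)$. So the stalk of $\varepsilon_\M$ is the limit of the morphisms $R\Gamma(B;\eta_\N)$.
\end{proof}

\section{Exponential modules}\label{se:exp}

Write $t=a+ib$. The operators $\partial_t-1,\partial_{\bar t}$ have the same linear span as $\partial_a-1,\partial_b-i$. The functions $e^{\pm ib}$ are tempered, so multiplication by $e^{-ib}$ gives
\begin{equation}\label{eq:real}
\T\simeq K(\Dbt_Y;\partial_b,\partial_a-1,\partial_{\bar x}).
\end{equation}

\begin{lemma}\label{lem:half}
For $S\in X_\sa$ and $c\in\R$, one has
\[
R\Gamma(S\times\{\RE t<c\};\T)\simeq\Ot_X(S)\,e^t,\qquad
R\Gamma(S\times\C;\T)\simeq0.
\]
\end{lemma}

\begin{proof}
Let $J=(-\infty,c)$ or $J=\R$. We take in turn the kernels of the three operators in \eqref{eq:real}; at each stage the operator is surjective by (T2).

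The kernel of $\partial_b$ on $\Dbt(S\times J\times\R)$ is $\Dbt(S\times J)$. The kernel of $\partial_a-1$ on this space consists of the tempered distributions of the form $u(x)e^a$. Pairing with test functions in either variable shows that it is $\Dbt(S)e^a$ if $J\ne\R$, and zero if $J=\R$. Finally, the kernel of $\partial_{\bar x}$ on $\Dbt(S)$ is $\Ot_X(S)$.
\end{proof}

\begin{proposition}\label{pro:trivial}
For $\N=\Ot_X=\Dt/\Dt\partial_x$, the morphism $\eta_\N$ is an isomorphism.
\end{proposition}

\begin{proof}
By \eqref{eq:real} and (T3), $\Phi'(\N)\simeq K(\T;\partial_x)$ is the inverse image of $K(\Dbt_\R;\partial_a-1)$ by $(x,t)\mapsto a$. On an interval, $\partial_a-1$ is surjective. Its kernel is $\C e^a$ if the interval is bounded above, and zero otherwise. Hence
\[
\Phi'(\N)\simeq\varinjlim_n\C_{\{\RE t<n\}}
\]
as sheaves on $Y_\sa$, and the canonical morphism $\Phi'(\N)\to\T$ sends $1$ to $e^t$.

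By \eqref{eq:sections}, $R\Gamma(S;\Psi'(\Phi'(\N)))$ is then the homotopy projective limit of the complexes $R\Gamma(S\times\{\RE t<n\};\T)$. By Lemma~\ref{lem:half} this system is constant, with value $\Ot_X(S)e^t$. The morphism $\eta_\N$ is $f\mapsto fe^t$.
\end{proof}

\begin{proposition}\label{pro:exp}
Let $S\subset X\setminus\{0\}$ be an open sector with vertex $0$, and $\varphi$ a polynomial in a branch of $x^{-1/m}$ on $S$. For $\N=\Dt/\Dt(\partial_x-\varphi')$, the morphism $\eta_\N$ is an isomorphism over $S$.
\end{proposition}

\begin{proof}
The map $\sigma(x,t)=(x,t+\varphi(x))$ is a semialgebraic biholomorphism of $S\times\C$, and so an automorphism of $Y_\sa$ over $S$. For $W$ in this site, the derivatives of $\sigma$ and the function $h_{\sigma(W)}\circ\sigma$ are continuous and subanalytic on $W$. By (T1) and the chain rule, pull-back by $\sigma$ preserves tempered smooth forms. The same holds for $\sigma^{-1}$. We get an isomorphism of Dolbeault complexes
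\[
\sigma^*\colon\Ot_Y\xrightarrow{\ \sim\ }\sigma_*\Ot_Y
\]
over $S$. It satisfies $\sigma^*(Qf)=\tau(Q)\sigma^*f$ for $Q\in\mathcal R$, where $\tau$ is the automorphism of $\mathcal R$ which fixes $q^{-1}\Ot_X$ and $\partial_t$, and sends $\partial_x$ to $\partial_x-\varphi'\partial_t$.

Modulo $\partial_t-1$, this $\tau$ becomes the automorphism $\tau_1$ of $\Dt$ given by $\partial_x\mapsto\partial_x-\varphi'$. Thus $\sigma^*$ induces a $\tau_1$-semilinear isomorphism $\T\simeq\sigma_*\T$, and $\tau_1$ itself induces a $\tau_1$-semilinear isomorphism $\Ot_X\simeq\N$. Since $q\circ\sigma=q$, these isomorphisms identify $\eta_{\Ot_X}$ with $\eta_\N$. Now apply Proposition~\ref{pro:trivial}.
\end{proof}

\section{Review on meromorphic connections}\label{se:review}

Set $\theta=x\partial_x$, and consider an operator
\begin{equation}\label{eq:P}
P=\sum_{l=0}^r g_l(x)\theta^l=\sum_{k\ge0}x^kP_k(\theta),
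\end{equation}
where the $g_l$ are holomorphic and the $P_k$ are polynomials of degree $\le r$. We call $P$ \emph{normalized} if $P_0(n)\neq0$ for every integer $n\ge0$.

\begin{lemma}\label{lem:normal}
\begin{itemize}
\item[(i)] Let $R$ be $\D_{X,0}$ or $\Dt(B)$. If $P$ is normalized, then $x$ acts bijectively on $R/RP$.
\item[(ii)] If $\M$ is a holonomic module, then $\M(*0)\simeq\D_X/\D_XP$ near $0$, for some normalized $P$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Left multiplication by $x$ and right multiplication by $P$ are commuting injections of $R$. By the snake lemma, it suffices to show that $P$ acts bijectively on $R/xR=\C[\partial_x]$. This holds because $P$ sends $\partial_x^n$ to $P_0(n)\partial_x^n$ plus terms of lower order.

(ii) Let $R=\D_{X,0}$. The stalk $\M(*0)_0$ has finite dimension over the field $\OO_{X,0}[x^{-1}]$. By the cyclic vector lemma \cite[II.1.3]{Del70}, it is isomorphic to $(R/RP)[x^{-1}]$ for some $P\ne0$. Multiplying $P$ on the left by a power of $x$, we put it in the form \eqref{eq:P} with $P_0\ne0$. Multiplying the cyclic vector by $x^{-l}$ replaces $P_0(\theta)$ with $P_0(\theta+l)$, so $P$ becomes normalized for large $l$. We conclude by (i).
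\end{proof}

Of the Hukuhara-Turrittin theorem we only need the following growth statement (see \cite[Theorem~19.1]{Was65}, and \cite[\S3.1]{Mor07} for this form).

\begin{theorem}\label{thm:HT}
Let $A$ be a square matrix of meromorphic germs at $0$. Every direction lies in an open sector on which $y'=Ay$ has a holomorphic fundamental matrix $He^\Lambda$ with the following properties: $\Lambda$ is diagonal, its entries are polynomials in a branch of $x^{-1/m}$, and $H$, $H^{-1}$ are $O(|x|^{-k})$, for some positive integers $m$ and $k$.
\end{theorem}

\begin{corollary}\label{cor:punctured}
Let $\N=\Dt/\Dt P$ with $0\ne P\in\D_X(X)$. After shrinking $X$, the morphism $\eta_\N$ is an isomorphism over $X\setminus\{0\}$.
\end{corollary}

\begin{proof}
We may assume that the leading coefficient of $P$ has no zero in $X\setminus\{0\}$. Over this set, $\N$ is then free over $\Ot_X$. Its basis $1,\partial_x,\dots,\partial_x^{r-1}$, written as a column $\mathbf u$, satisfies $\partial_x\mathbf u=A\mathbf u$ with $A$ meromorphic.

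Shrinking $X$ again, we cover $X\setminus\{0\}$ by finitely many sectors as in Theorem~\ref{thm:HT}. Over each of them $H^{\pm1}$ is tempered, and the basis $\mathbf v=H^{-1}\mathbf u$ satisfies $\partial_x\mathbf v=\Lambda'\mathbf v$. So $\N$ is there a direct sum of modules as in Proposition~\ref{pro:exp}, and $\eta_\N$ is an isomorphism. This suffices, because a finite covering is a covering for the subanalytic topology.
\end{proof}

\section{Solutions over the singular point}\label{se:pole}

In this section $P$ is normalized and $\N=\Dt/\Dt P$. Let $\iota$ be the inclusion of $Z=\{0\}\times\C$ in $Y$.

For $V\subset\C$ open and subanalytic, let $\A(V)$ be the space of series $f=\sum_{n\ge0}f_n(t)x^n$, with $f_n\in C^\infty(V)$, for which there are constants $N$ and $M_\gamma$ such that
\begin{equation}\label{eq:A}
|\partial^\gamma f_n|\le h_V^{M_\gamma+Nn}\qquad\text{for all $n$ and $\gamma$.}
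\end{equation}
Here $\partial^\gamma=\partial_t^{\gamma_1}\partial_{\bar t}^{\gamma_2}$. This defines a presheaf $\A$ on $Z$.

\begin{lemma}\label{lem:germs}
The complex $\iota^{-1}\Ot_Y$ is represented by the sheafification of $K(\A;\partial_{\bar t})$, compatibly with the actions of $P$ and $\partial_t$.
\end{lemma}

\begin{proof}
The sheaf $\iota^{-1}\Ct_Y$ is associated with the presheaf $\mathcal C(V)=\varinjlim\Ct(W)$, where $W\in Y_\sa$ contains $\{0\}\times V$. It is enough to show that $\partial_{\bar x}$ is surjective on $\mathcal C(V)$, with kernel $\A(V)$.

Apply (T1) to $t\mapsto\dist((0,t),\partial W)^{-1}$. For large $N$, we find that $W$ contains
\[
W_N=\{(x,t)\colon t\in V,\ |x|<h_V(t)^{-N}\},
\]
and that $h_W$ is bounded on $W_N$ by a power of $h_V$. Also, $h_V\le h_{W_N}$ on $W_N$. So $\mathcal C(V)$ is the inductive limit over $N$ of the spaces of smooth functions on $W_N$ with each derivative bounded by a power of $h_V$.

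If such a function is holomorphic in $x$, Cauchy's inequalities give \eqref{eq:A}. Conversely, a series satisfying \eqref{eq:A} defines such a function on $W_{N+1}$. This identifies the kernel.

For surjectivity, choose $\tilde h\in\Ct(V)$ with $\tilde h\ge h_V$, using the regularized distance to $\partial V$ \cite[Ch.~VI, Theorem~2]{Ste70}. Let $\chi$ be a test function on the unit disc, equal to $1$ near $0$. If $g\in\mathcal C(V)$ is defined on $W_N$, then $\chi(\tilde h(t)^Nx)\,g$ has the same class. It extends by zero to $\C\times V$, vanishes for $|x|\ge1$, and has each derivative bounded by a power of $h_V$. Its convolution in $x$ with $1/(\pi x)$ is an element $u\in\mathcal C(V)$ with $\partial_{\bar x}u=g$.
\end{proof}

Consider the series which vanish to order at least $|t|$:
\[
\A'(V)=\{f\in\A(V)\colon f_n(t)=0\text{ whenever }n<|t|\}.
\]
This subpresheaf is stable by $\partial_t$ and $\partial_{\bar t}$. It is stable by $P$, since
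\begin{equation}\label{eq:rec}
(Pu)_n=P_0(n)u_n+\sum_{k<n}P_{n-k}(k)u_k.
\end{equation}
It is also stable by multiplication by $e^{\pm t}$, since $|e^{\pm t}|\le e^n\le h_V^{2n}$ on the support of $f_n$.

\begin{lemma}\label{lem:key}
The operator $P$ is bijective on $\A(V)/\A'(V)$.
\end{lemma}

\begin{proof}
Fix $t\in V$. If $(Pu)_n(t)=0$ for all $n<|t|$, then $u_n(t)=0$ for all $n<|t|$, by \eqref{eq:rec} and induction. This proves injectivity.

Let $f\in\A(V)$. By \eqref{eq:rec}, there is a unique formal series $u$ with coefficients in $C^\infty(V)$ such that $Pu=f$. We estimate $u_n(t)$ for $n\le|t|+1$. Choose $C\ge1$ such that
\[
|P_k(n)|\le C^{k+1}(n+1)^r,\qquad|P_0(n)|\ge C^{-1}
\]
for all integers $k,n\ge0$. Write $h=h_V(t)$, so that $h\ge2+|t|$. For $k<n\le|t|+1$, we have
\[
|P_{n-k}(k)/P_0(n)|\le C^{n-k+2}h^r\le h^{N_0(n-k)},
\]
where $N_0$ depends only on $C$ and $r$. Enlarge the constants in \eqref{eq:A} so that $N\ge N_0+2$ and $|\partial^\gamma f_n/P_0(n)|\le\frac12h^{M_\gamma+Nn}$. The coefficients in \eqref{eq:rec} do not depend on $t$. Applying $\partial^\gamma$, we get by induction on $n\le|t|+1$
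\[
|\partial^\gamma u_n(t)|\le h^{M_\gamma+Nn}\Bigl(\frac12+\sum_{k<n}h^{-2(n-k)}\Bigr)\le h^{M_\gamma+Nn}.
\]

Let $\psi\in C^\infty(\R)$ be $1$ on $(-\infty,\frac13]$ and $0$ on $[\frac23,+\infty)$. The functions $\psi(n-|t|)$ are smooth on $\C$, and each of their derivatives is bounded uniformly in $n$. Hence
\[
v=\sum_n\psi(n-|t|)\,u_n(t)\,x^n
\]
belongs to $\A(V)$. As $v_n(t)=u_n(t)$ for $n<|t|$, formula \eqref{eq:rec} gives $Pv-f\in\A'(V)$.
\end{proof}

\begin{proposition}\label{pro:constant}
The complex $\iota^{-1}\Phi'(\N)$ is isomorphic to the constant complex on $Z$ with value $K(\OO_{X,0};P)$.
\end{proposition}

\begin{proof}
There are quasi-isomorphisms of complexes of presheaves
\begin{align*}
K(\A;P,\partial_t-1,\partial_{\bar t})
&\simeq K(\A';P,\partial_t-1,\partial_{\bar t})\\
&\simeq K(\A';P,\partial_t,\partial_{\bar t})
\simeq K(\A;P,\partial_t,\partial_{\bar t}).
\end{align*}
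The outer ones come from Lemma~\ref{lem:key}, and the middle one is multiplication by $e^{-t}$. By Lemma~\ref{lem:germs} and (T3), we deduce
\[
\iota^{-1}\Phi'(\N)\simeq\iota^{-1}K(\Ot_Y;P,\partial_t)\simeq\iota^{-1}q^{-1}K(\Ot_X;P).
\]
The map $q\circ\iota$ is constant with value $0$, and $\varinjlim_B\Ot_X(B)=\OO_{X,0}$.
\end{proof}

\begin{corollary}\label{cor:pole}
For $F=\Phi'(\N)$, the restriction
\[
R\Gamma(B;\Psi'(F))\to R\Gamma(B^*;\Psi'(F))
\]
is an isomorphism.
\end{corollary}

\begin{proof}
By \eqref{eq:sections}, its cone is a shift of $\RHom(\iota_*\iota^{-1}F,\T)$, computed over $B$. By Proposition~\ref{pro:constant}, $\iota_*\iota^{-1}F$ is a direct sum of copies of $\C_Z$ and $\C_Z[-1]$. In the distinguished triangle
\[
\RHom(\C_Z,\T)\to R\Gamma(B\times\C;\T)\to R\Gamma(B^*\times\C;\T)\xrightarrow{+1}
\]
the last two terms vanish by Lemma~\ref{lem:half}. Hence so does the first.
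\end{proof}

\section{Reconstruction on curves}\label{se:main}

We can now prove the theorem of \cite[\S6]{DK12}.

\begin{theorem}
Let $X$ be any complex curve. The natural morphism
\[
\varepsilon_\M\colon\M\to\Psi(\Phi(\M))
\]
is an isomorphism for every $\M\in\BDC_{\mathrm{hol}}(\D_X)$.
\end{theorem}

\begin{proof}
It is enough to check this on stalks, so we take for $X$ a small disc and work at its center $0$.

(a) Suppose that $\M=\D_X/\D_XP$ with $P$ normalized, and set $\N=\Dt/\Dt P$. For small $B$, consider the commutative square
\[
\begin{CD}
R\Gamma(B;\N)@>{\eta_\N}>>R\Gamma(B;\Psi'(\Phi'(\N)))\\
@VVV @VVV\\
R\Gamma(B^*;\N)@>{\eta_\N}>>R\Gamma(B^*;\Psi'(\Phi'(\N))).
\end{CD}
\]
Since $\Ot_X(B^*)=\Ot_X(B)[x^{-1}]$, formula \eqref{eq:cyclic} shows that the left arrow is localization with respect to $x$. It is an isomorphism by Lemma~\ref{lem:normal}~(i). The bottom and right arrows are isomorphisms by Corollaries~\ref{cor:punctured} and~\ref{cor:pole}. So the top arrow is one too, and Lemma~\ref{lem:stalk} applies.

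(b) If the statement holds for two terms of a distinguished triangle, it holds for the third. By truncation, we may thus assume that $\M$ is a holonomic module.

The statement holds for $\M(*0)$ and for $\OO_X(*0)$, by (a) and Lemma~\ref{lem:normal}~(ii). It holds for $\OO_X$ by Proposition~\ref{pro:trivial} and Lemma~\ref{lem:stalk}, and therefore for $\OO_X(*0)/\OO_X$. The kernel and cokernel of $\M\to\M(*0)$ are coherent and supported at $0$. By Kashiwara's equivalence \cite{Kas03}, they are finite direct sums of copies of $\OO_X(*0)/\OO_X$. Hence the statement holds for $\M$.
\end{proof}

\begin{example}
The connection generated by $e^{1/x}$ is given by the normalized operator $P=1+x\theta$. On $\OO_{X,0}$ this operator is injective, with a one-dimensional cokernel. Proposition~\ref{pro:constant} gives $\iota^{-1}\Phi'(\N)\simeq\C_Z[-1]$, in agreement with the example in \cite[\S6]{DK12}. Thus the solution complex need not vanish over the pole, although $\Psi$ does not see it there.
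\end{example}

\end{document}
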